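\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs,esint}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vtr}{\mathcal{V}_{\mathrm{tr}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Variational Carleson for Calder\'on--Zygmund operators]{A variation norm Carleson theorem for Calder\'on--Zygmund operators}
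\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson operator, variation norms, Cauchy integral, testing conditions}
\subjclass{42B20, 42A20}

\begin{document}

\begin{abstract}
Let $K$ be a Calder\'on--Zygmund kernel on $\R^d$, not necessarily of convolution type, and let
\[ T^\xi f(x):=\int K(x,y)e^{i\xi\cdot(x-y)}f(y)\ud y. \]
We characterize the kernels for which the $r$-variation of $\xi\mapsto T^\xi f(x)$, maximized over all lines, is bounded on $L^p$ whenever $r>2$ and $r'<p<\infty$. This happens exactly when the truncations of $T^0$ obey the variational inequality in $L^2$ and the bound holds locally for $f=1$. In particular the variation norm Carleson theorem, which is the case of the Hilbert kernel, extends with the same exponents to the Cauchy integral and the Riesz transforms on Lipschitz graphs and to all smooth homogeneous singular integrals.
\end{abstract}

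\maketitle

\section{Introduction}

The Carleson--Hunt theorem \cite{Carleson}, \cite{Hunt} controls in $L^p(\R)$, $1<p<\infty$, the supremum over $\xi$ of the partial Fourier integrals
\[ S_\xi f(x):=\int_{-\infty}^{\xi}\widehat f(\eta)e^{ix\eta}\ud\eta. \]
The operator $S_\xi$ is a linear combination of the identity and of the Hilbert transform conjugated by a modulation. From this point of view the theorem has been extended in two directions.

The first replaces the Hilbert kernel by a general \emph{Calder\'on--Zygmund kernel} on $\R^d$, that is a function with $|K(x,y)|\lesssim|x-y|^{-d}$ and, for some $0<\delta\le1$,
\[ |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\lesssim\frac{|x-x'|^\delta}{|x-y|^{d+\delta}}\quad\text{if }2|x-x'|\le|x-y|. \]
Fix a smooth, radially nonincreasing $\varphi$ that equals $1$ for $|z|\le3/4$ and $0$ for $|z|\ge1$. Put $\varphi_k:=\varphi(2^{-k}\cdot)$, and for integers $a\le b$ define
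\[ T^\xi_{a,b}f(x):=\int K(x,y)(\varphi_b-\varphi_a)(x-y)\,e^{i\xi\cdot(x-y)}f(y)\ud y,\qquad T_{a,b}:=T^0_{a,b}. \]
The following is due to Sj\"olin \cite{Sjolin} for homogeneous convolution kernels. In this generality it is contained in Zorin-Kranich's extension of Lie's polynomial Carleson theorem \cite{Lie}; see also \cite{BDJST} for metric spaces.

\begin{theorem}[{\cite[Theorem 1.5]{ZK}}]\label{thm:max}
If the $T_{a,b}$ are uniformly bounded on $L^2$, then $\mathscr Cf:=\sup_\xi\sup_{a<b}|T^\xi_{a,b}f|$ is bounded on $L^p$ for $1<p<\infty$.
\end{theorem}

(The truncations in \cite{ZK} are sharp; the difference is controlled by the Hardy--Littlewood maximal function.)

The second direction keeps the Hilbert kernel and measures the oscillation in $\xi$. For $u:\R^d\to\mathbb C$ let
\[ \|u\|_{V^r}:=\sup\Big(|u(\xi_0)|^r+\sum_{l\ge1}|u(\xi_l)-u(\xi_{l-1})|^r\Big)^{1/r}, \]
where the supremum runs over all finite sequences $\xi_0,\xi_1,\dots$ lying in this order on some line. We use the same notation for functions of an integer variable.

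\begin{theorem}[\cite{OSTTW}]\label{thm:OSTTW}
If $r>2$ and $r'<p<\infty$, then $f\mapsto\|S_\xi f\|_{V^r_\xi}$ is bounded on $L^p(\R)$. Both restrictions are necessary.
\end{theorem}

Another proof was given in \cite{Uraltsev}, and weighted and sparse bounds in \cite{DoLacey}, \cite{DDU}. There are analogues for polygonal partial sums \cite{Dabhi}, along the primes \cite{FKMS}, and for phases $\lambda|x-y|^\alpha$ with $\alpha>1$ \cite{GRY}. For more general convolution kernels, variational Carleson theorems in the \emph{truncation} parameter have recently appeared in \cite{Discrete}.

One would like a common generalization of the two theorems. In other words, for which kernels is the operator
\[ \V^rf(x):=\sup_{a<b}\big\|T^\xi_{a,b}f(x)\big\|_{V^r_\xi} \]
bounded? To our knowledge this has been open even for the Cauchy integral on a Lipschitz curve. Three examples show what can be expected.

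\begin{example}
Let $K(x,y)=\Omega(x-y)$ with $\Omega$ odd and homogeneous of degree $-d$. Then $T^\xi$ is an average over unit vectors $e$ of Hilbert transforms in the direction $e$, modulated at frequency $\xi\cdot e$. Along a line $\xi\cdot e$ is monotone, so Theorem \ref{thm:OSTTW} applies. This argument says nothing about even kernels, or about kernels that are not translation invariant.
\end{example}

\begin{example}\label{ex:log}
Let $d=1$ and $K(x,y)=(x-y)^{-1}\cos\log|x-y|$. Theorem \ref{thm:max} applies. However, for $\xi>0$ the truncations $T^\xi_{a,b}1$ converge to $2i\operatorname{Re}(c\,\xi^{-i})$ with $c\ne0$, and this function has infinite $r$-variation for every $r<\infty$. Testing on long intervals, we see that $\V^r$ is unbounded on every $L^p$. Hence $L^2$ boundedness of the singular integral is not enough.
\end{example}

\begin{example}
The symbol $\xi_1/|\xi|$ of a planar Riesz transform has infinite $r$-variation along a staircase that converges to the origin. Thus the lines in the definition of $V^r$ cannot be replaced by all coordinatewise monotone paths.
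\end{example}

We show that, besides the classical variational inequality for truncations, the obstruction in Example \ref{ex:log} is the only one. For a dyadic cube $Q$ write $\ell(Q)=2^{k(Q)}$ for its side length, and let
\[ \Vtr^\rho f:=\sup_{k_0<k_1<\cdots}\Big(\sum_l|T_{k_{l-1},k_l}f|^\rho\Big)^{1/\rho}. \]

\begin{theorem}\label{mainthm}
For a Calder\'on--Zygmund kernel $K$ on $\R^d$ the following are equivalent.
\begin{enumerate}[(i)]
\item For every $\rho>2$ the operator $\Vtr^\rho$ is bounded on $L^2$, and
\begin{equation}\label{eq:test}
\sup_{Q\text{ dyadic}}\ \sup_{a<k(Q)}\ \fint_Q\big\|T^\xi_{a,k(Q)}1(x)\big\|_{V^\rho_\xi}\ud x<\infty.
\end{equation}
\item For every $r>2$ the operator $\V^r$ is bounded on $L^2$.
\item For every $r>2$, $r'<p<\infty$ and $w\in A_{p/r'}$, the operator $\V^r$ is bounded on $L^p(w)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Conclusion (iii) holds for the following kernels:
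\begin{enumerate}[(a)]
\item $K(x,y)=\Omega(x-y)$, with $\Omega$ smooth on $\R^d\setminus\{0\}$, homogeneous of degree $-d$ and of mean zero on the unit sphere;
\item $K(x,y)=\cK(x-y,A(x)-A(y))$, with $A:\R^d\to\R^{d'}$ Lipschitz and $\cK$ smooth on $\R^{d+d'}\setminus\{0\}$, odd and homogeneous of degree $-d$.
\end{enumerate}
\end{corollary}

\begin{remark}
Case (a) includes the Beurling transform. Case (b) includes the Cauchy integral and the Riesz transforms on Lipschitz graphs of any slope, and the Calder\'on commutators. By Theorem \ref{thm:OSTTW} the range of exponents cannot be enlarged. That theorem is not used in the proof, so we also obtain a new proof of it.
\end{remark}

\begin{remark}
We actually prove a pointwise sparse bound, Proposition \ref{prop:sparse}. We do not treat weak type endpoints or polynomial phases.
\end{remark}

Theorem \ref{mainthm} is proved in \S\ref{sec:proof}. The main step is Proposition \ref{prop:general}: for bounded $f$ and $\rho$ close to $2$, the function $\xi\mapsto T^\xi_{a,b}f(x)$ can be approximated within $2^{-n/2}$ at the price of only a power of $n$ in the $\rho$-variation. It is prepared in \S\ref{sec:discr}--\S\ref{sec:general} and interpolated with Theorem \ref{thm:max} in \S\ref{sec:main}. In \S\ref{sec:appl} we prove Corollary \ref{cor} and apply it to rough multipliers on Lipschitz curves.

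Several ingredients are borrowed. Selecting large local Fourier coefficients at a polynomial cost, which is repaid by high moments of single-frequency operators, goes back to \cite{Carleson}; the recent proofs in \cite{FK}, \cite{Discrete} also argue pointwise outside exceptional sets. Our ranks are a metric version of Fefferman's sorting of tiles \cite{Fefferman}, and the $TT^*$ argument for coefficients of equal size is as in \cite{LaceyThiele}. As in Bernicot and Vitturi \cite{BV}, we put Carleson and variational operators into the exceptional set (a device they credit to Benea and Muscalu), and we reach the range $p>r'$ by interpolating an estimate for exponents near $2$ with the maximal one. The sparse iteration follows \cite{Lerner}.

\section{Proof of Theorem \ref{mainthm}}\label{sec:proof}

Clearly (iii) implies (ii). That (ii) implies (i) is shown after Lemma \ref{lem:average}, and from then on we assume (i). Implicit constants may depend on $K$, $d$ and the exponents, but not on functions, cubes or truncations.

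\subsection{Discretization and single scale bounds}\label{sec:discr}

Let $I_k(x)$ be the dyadic cube of side $2^k$ containing $x$, and let $\E_kF(x)$ be the mean of $F$ on it. Write $\langle F\rangle_{p,I}:=(\fint_I|F|^p)^{1/p}$.

Put $T^\xi_k:=T^\xi_{k-1,k}$, and let $K_k$ be the kernel of $T_k:=T^0_k$. Then $K_k(x,\cdot)$ is supported in $3I_k(x)$, and
\[ |K_k|\lesssim2^{-kd},\qquad|K_k(x,y)-K_k(x',y')|\lesssim2^{-k(d+\delta)}(|x-x'|+|y-y'|)^\delta. \]
With $f_\zeta(y):=e^{-i\zeta\cdot y}f(y)$ we have $T_k^{\zeta+\theta}f(x)=e^{i\zeta\cdot x}T_k^\theta f_\zeta(x)$. For $|F|\le1$, $\Lambda\ge1$ and $L\ge0$ the kernel bounds give
\begin{gather}
|T_k^\xi F-T_k^\eta F|\lesssim2^k|\xi-\eta|,\qquad|T_k^\xi1|\lesssim(2^k|\xi|)^{-\delta},\label{eq:basic}\\
|T_k^\theta(F-\E_{k-L}F)|\lesssim(\Lambda2^{-L})^\delta\quad\text{if }|\theta|\le\Lambda2^{-k}.\label{eq:smooth}
\end{gather}

We use four elementary properties of the variation norms.
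\begin{enumerate}[(V1)]
\item $\|uv\|_{V^\rho}\le2\|u\|_{V^\rho}\|v\|_{V^\rho}$, and the indicator of a ball has norm at most $2$.
\item If at most $m$ of the functions $u_l$ are nonzero at each point, then $\|\sum u_l\|_{V^\rho}\le2m(\sum\|u_l\|_{V^\rho}^\rho)^{1/\rho}$.
\item $\|u\|_{V^r}\le2\|u\|_\infty^{1-\rho/r}\|u\|_{V^\rho}^{\rho/r}$ for $r>\rho$.
\item If $\kappa$ is an integer valued monotone function of $|\xi|$, then $\|y_{\kappa(\xi)}\|_{V^\rho_\xi}\lesssim\|y_k\|_{V^\rho_k}$.
\end{enumerate}
The last one holds because along a line $|\xi|$ first decreases and then increases.

\begin{lemma}\label{lem:average}
If $a'<a<b'$, then pointwise
\[ \sup_{a\le k<b'}\|T^\xi_{a,k}f\|_{V^\rho_\xi}+\big\|(T_{a,k}f)_{a\le k<b'}\big\|_{V^\rho}\lesssim\|T^\xi_{a',b'}f\|_{V^\rho_\xi}. \]
\end{lemma}

\begin{proof}
Write $\varphi(z)=\int\phi(\eta)e^{i\eta\cdot z}\ud\eta$ with $\phi$ Schwartz. Since $\varphi_{b'}-\varphi_{a'}=1$ on the support of $\varphi_k-\varphi_a$,
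\[ T^\xi_{a,k}f=\int\phi(\eta)\big(T_{a',b'}^{\xi+2^{-k}\eta}f-T_{a',b'}^{\xi+2^{-a}\eta}f\big)\ud\eta. \]
The norm $V^\rho$ is translation invariant, and the points $2^{-k}\eta$ lie in order on a line. Both bounds follow from Minkowski's inequality.
\end{proof}

In particular $\Vtr^\rho f\lesssim\V^\rho f$. As \eqref{eq:test} follows from (ii) with $f=\one_{3Q}$, we conclude that (ii) implies (i). The lemma and Fatou's lemma also reduce (iii) to bounds for $\|T^\xi_{a,b}f\|_{V^r_\xi}$ that are uniform in $a<b$.

\begin{lemma}\label{lem:single}
Let $1<p\le2$, let $g$ be supported in $\{|z|\le C2^k\}$, and put $h(\xi):=\int g(z)e^{i\xi\cdot z}\ud z$ and $[g]:=2^{kd/p'}\|g\|_p$. If $\Omega$ is any union of cubes of a grid of side $2^{-k}$, and $\Sigma$ is any line, then
\[ \|\one_\Omega h\|_{V^{p'}}\lesssim[g],\qquad\|h\|_{L^{p'}(\Sigma)}\lesssim2^{-k/p'}[g]. \]
\end{lemma}

\begin{proof}
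Rescale to $k=0$. The restriction of $h$ to $\Sigma$ is the one-dimensional Fourier transform of a function supported in $[-C,C]$ with $L^p$ norm $\lesssim\|g\|_p$. By Hausdorff--Young, this restriction and its derivative $h'$ have $L^{p'}$ norm $\lesssim\|g\|_p$.

A unit segment of $\Sigma$ meets $O(1)$ cubes of the grid. Hence the supremum and the total variation of $\one_\Omega h$ on the segment are bounded by a constant times the integral of $|h|+|h'|$ over it. Now apply (V2) to a partition of $\Sigma$ into unit segments.
\end{proof}

For instance, $\|\one_\Omega T_k^\xi F(x)\|_{V^{p'}_\xi}\lesssim\langle F\rangle_{p,3I_k(x)}$.

\begin{lemma}\label{lem:Gamma}
Fix $\rho>2$ and $a$. For dyadic $J$ with $k(J)>a$ let $\Gamma_J(x):=\|T^\xi_{a,k(J)}1(x)\|_{V^\rho_\xi}$. Then $|\{x\in J:\Gamma_J(x)>t\}|\lesssim e^{-ct}|J|$.
\end{lemma}

\begin{proof}
Put $\Gamma_I:=0$ if $k(I)\le a$. Let $I\subseteq J$ be dyadic and $x,x'\in I$. Apply Lemma \ref{lem:single} to $g(z)=K_k(x,x-z)-K_k(x',x'-z)$ to get
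\[ \|T_k^\xi1(x)-T_k^\xi1(x')\|_{V^2_\xi}\lesssim(2^{-k}\ell(I))^\delta. \]
Summing over $k>\max(a,k(I))$, we find a constant $c_I$ with $|\Gamma_J-c_I|\le\Gamma_I+O(1)$ on $I$. By \eqref{eq:test}, both the mean and the dyadic BMO norm of $\Gamma_J$ on $J$ are $O(1)$. The John--Nirenberg inequality finishes the proof.
\end{proof}

\subsection{Stopping regions}

Until the end of \S\ref{sec:general} we fix $\rho>2$, a dyadic cube $Q$, an integer $a<k(Q)$, and a function with $|f|\le\one_{3Q}$. A dyadic cube $I\subseteq Q$ is \emph{admissible} if $k(I)>a$.

\begin{definition}
A \emph{region} with top $J$ is a nonempty family $\cS$ of admissible subcubes of an admissible cube $J$ which contains, together with $I$, all dyadic cubes between $I$ and $J$.
\end{definition}

Let $\cS^*$ consist of the dyadic cubes $I'$ such that $I'\subset3I$ and $\ell(I')=\ell(I)$ for some $I\in\cS$. Up to side $\ell(J)$, this family is closed under taking parents. Therefore the cubes outside $\cS^*$ whose parents lie in $\cS^*$ form a partition $\cP(\cS)$ of $3J$, with two properties:
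\begin{enumerate}[(W1)]
\item each $W\in\cP(\cS)$ lies in $3I$ for some $I\in\cS$ with $\ell(I)=2\ell(W)$;
\item if $W\in\cP(\cS)$ meets $3I$ and $I\in\cS$, then $W\subset3I$ and $\ell(W)<\ell(I)$.
\end{enumerate}
For an integer $L\ge0$ define
\[ \E_{\cS,L}F:=\sum_{W\in\cP(\cS)}\one_W\,\E_{k(W)-L}F. \]

\begin{lemma}\label{lem:region}
There is a function $\Phi_\cS\ge0$ with $|\{x\in J:\Phi_\cS(x)>t\}|\lesssim e^{-ct}|J|$ such that, for $|F|\le1$, $\Lambda\ge1$ and $x\in J$,
\[ \sum_{k:\,I_k(x)\in\cS}\ \sup_{|\theta|\le\Lambda2^{-k}}|T_k^\theta(F-\E_{\cS,L}F)(x)|\lesssim(\Lambda2^{-L})^\delta\,\Phi_\cS(x). \]
\end{lemma}

\begin{proof}
Inside $W\in\cP(\cS)$, the function $F-\E_{\cS,L}F$ has mean zero on each dyadic cube of side $2^{-L}\ell(W)$. On such a cube, $K_k(x,y)e^{-i\theta\cdot y}$ oscillates by $O(2^{-kd}(\Lambda2^{-L-k}\ell(W))^\delta)$. By (W2) the inequality holds with
\[ \Phi_\cS:=\sum_{I\in\cS}c_I\one_I,\qquad c_I:=\sum_{W\in\cP(\cS),\,W\subset3I}\frac{|W|}{|I|}\Big(\frac{\ell(W)}{\ell(I)}\Big)^\delta. \]
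Each $W$ occurs for at most $3^d$ cubes $I$ of any given larger size. Hence $\sum_{I\subseteq I_0}c_I|I|\lesssim|I_0|$ for all dyadic $I_0$, and the John--Nirenberg inequality applies.
\end{proof}

\subsection{Decomposition lemmas}

For $m\ge1$ let $L_m:=\lceil m/\delta\rceil$. We call a pair $(I,\xi)$ \emph{$m$-large} if $|\fint_Rf_\xi|>2^{-m}$ for some dyadic $R\subset3I$ of side $2^{-L_m-1}\ell(I)$. By \eqref{eq:smooth},
\begin{equation}\label{eq:notlarge}
|T^\xi_{k(I)}f|\lesssim2^{-m}\text{ on }I,\quad\text{unless }(I,\xi)\text{ is $m$-large}.
\end{equation}

\begin{lemma}\label{lem:select}
There is an integer $B=B(d,\delta)$ with the following property. For each $m\ge1$ there are a set $E_m$ with $|E_m|\lesssim2^{-m}|Q|$ and a finite family $\cF_m$ of pairs $(J,\eta)$, with $J$ admissible and repetitions allowed, such that:
\begin{enumerate}[i)]
\item $\sum_{(J,\eta)\in\cF_m}\one_J\le2^{Bm}$;
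\item if $I\not\subset E_m$ is admissible and $(I,\xi)$ is $m$-large, then some $(J,\eta)\in\cF_m$ satisfies $I\subseteq J$ and $|\xi-\eta|\le2^{Bm}/\ell(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N_m:=2^{dL_m+3m}$. Run through the dyadic $R\subset3Q$ with $2^a<2^{L_m+1}\ell(R)\le\ell(Q)$ in order of decreasing size. For each $R$, keep selecting pairs $(R,\xi)$ with $|\fint_Rf_\xi|>2^{-m}$ for as long as this can be done under two constraints:
\begin{itemize}
\item fewer than $N_m$ previously selected pairs $(R',\xi')$ have $R'\supseteq R$;
\item each of those satisfies $|\xi-\xi'|>N_m/\ell(R)$.
\end{itemize}
For such pairs $|\int_Re^{i(\xi-\xi')\cdot y}\ud y|\lesssim|R|/N_m$. So for any unimodular coefficients, summing over the selected pairs,
\[ \Big\|\sum c_{R,\xi}\,e^{i\xi\cdot y}\one_R\Big\|_2^2\lesssim\sum|R|. \]
Pairing with $f$ gives $2^{-m}\sum|R|\lesssim\|f\|_2(\sum|R|)^{1/2}$, that is $\sum|R|\lesssim4^m|Q|$.

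For each selected $(R,\xi)$, list the pairs $(J,\xi)$ with $J$ admissible, $R\subset3J$ and $\ell(J)=2^{L_m+1}\ell(R)$. Then $\sum|J|\lesssim2^{dL_m}4^m|Q|$, so $E_m:=\{\sum\one_J\ge N_m\}$ has measure $\lesssim2^{-m}|Q|$. Let $\cF_m$ consist of the listed pairs with $J\not\subset E_m$. Their cubes overlap fewer than $N_m$ times, because the smallest one through a given point contains a point outside $E_m$.

Suppose that $I\not\subset E_m$ and that $R\subset3I$ shows $(I,\xi)$ to be $m$-large. Every selected $(R',\xi')$ with $R'\supseteq R$ produces a member $(J,\xi')$ of $\cF_m$ with $J\supseteq I$. There are thus fewer than $N_m$ of them. Since the selection stopped, one of them has $|\xi-\xi'|\le N_m/\ell(R)$. It remains to choose $B$ so that $2^{L_m+1}N_m\le2^{Bm}$ for all $m$.
\end{proof}

For $x\in Q$, let $\kappa_m(x,\xi)$ be the largest $k>a$ for which some $(J,\eta)\in\cF_m$ satisfies
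\[ I_k(x)\subseteq J,\qquad|\xi-\eta|\le2^{Bm+1-k}. \]
Put $\kappa_m(x,\xi):=a$ if there is no such $k$. The next lemma shows that the scales above $\kappa_n$ are negligible, uniformly in $\xi$.

\begin{lemma}\label{lem:small}
For each $n\ge1$ there is a set $E$ with $|E|\lesssim2^{-n}|Q|$ such that
\[ |T^\xi_{b,k(Q)}f(x)|\lesssim2^{-n/2} \]
for all $x\in Q\setminus E$, all $\xi$, and all $b$ with $\kappa_n(x,\xi)\le b\le k(Q)$.
\end{lemma}

\begin{proof}
Let $m\ge n$ and $(J,\eta)\in\cF_{m+1}$. Let $\cS$ be the family of admissible $I\subseteq J$ such that no $(I',\eta)$ with $I\subseteq I'\subseteq J$ is $m$-large. If $\cS$ is not empty, it is a region. By (W1), $G:=\E_{\cS,L_m}f_\eta$ then satisfies $|G|\le2^{-m}\one_{3J}$. Hence the function
\[ \Psi:=\sup_{k<k'}|T_{k,k'}G|+2^{-m}\Phi_\cS \]
obeys $\|\Psi\|_{L^q(J)}\lesssim2^{-m}|J|^{1/q}$ for $q=2B+2$.

Let $E$ be the union, over all $m\ge n$, of $E_m$ and of all the sets $\{x\in J:\Psi(x)>2^{-m/2}\}$. Then
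\[ |E|\lesssim\sum_{m\ge n}\big(2^{-m}+2^{-mq/2}2^{B(m+1)}\big)|Q|\lesssim2^{-n}|Q|. \]

Fix $x\notin E$, $\xi$ and $b$, and let $m\ge n$. If $k>\kappa_m(x,\xi)$ and $|\xi-\eta|\le2^{-k}$, then
\begin{equation}\label{eq:up}
(I_{k'}(x),\eta)\text{ is not $m$-large for any }k\le k'\le k(Q).
\end{equation}
Indeed, otherwise Lemma \ref{lem:select} would give $\kappa_m(x,\xi)\ge k$.

Put $b_m:=\max(b,\kappa_n,\dots,\kappa_m)$, so that $b_n=b$. By \eqref{eq:notlarge} and \eqref{eq:up}, $|T_k^\xi f(x)|\lesssim2^{-m}$ for $b_m<k\le k(Q)$. In particular the terms with $k>\sup_mb_m$ vanish, and it suffices to prove
\[ |T^\xi_{b_m,b_{m+1}}f(x)|\lesssim2^{-m/2}. \]

We may assume $b_{m+1}>b_m$. Then $b_{m+1}=\kappa_{m+1}(x,\xi)$, and we take the pair $(J,\eta)\in\cF_{m+1}$ from the definition of $\kappa_{m+1}$. With $c:=b_{m+1}-B(m+1)-1-m$ we have $|\xi-\eta|\le2^{-c-m}$. The scales above $\max(b_m,c)$ contribute $O(m2^{-m})$.

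If $c>b_m$, then \eqref{eq:up} with $k=b_m+1$ shows that $I_{b_m+1}(x)\in\cS$. By \eqref{eq:basic} and Lemma \ref{lem:region},
\[ |T^\xi_{b_m,c}f(x)|\lesssim2^{-m}+|T_{b_m,c}f_\eta(x)|\lesssim2^{-m}+\Psi(x)\lesssim2^{-m/2}.\qedhere \]
\end{proof}

\subsection{Ranks and trees}

We now fix $n\ge1$ and organize the remaining scales. Put
\[ N:=2^{Bn},\qquad D:=2^{Mn},\qquad\Lambda_j:=D^{j+1}\quad(j\ge0). \]
Here $M=M(d,\delta)$ is an even integer so large that $D^{1/2}\ge8N$, $D\ge2\sqrt d$ and $M\delta\ge2$.

A \emph{tile} is a product $I\times\omega$ of dyadic cubes with $I$ admissible and $\ell(\omega)=1/\ell(I)$. The tile that contains $(x,\xi)$ and has $k(I)=k$ is denoted by $P_k(x,\xi)$.

\begin{definition}
A pair $(J,\eta)\in\cF_n$ is a \emph{$j$-witness} of $I\times\omega$ if $I\subseteq J$ and $\dist(\eta,\omega)\le\Lambda_j/\ell(I)$. The \emph{rank} of a tile is the largest $j\ge0$ for which it has at least $2^j$ $j$-witnesses, and is $-1$ if there is no such $j$.
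\end{definition}

Ranks are at most $Bn$, and only finitely many tiles have rank $\ge0$. The rank of $P_k(x,\xi)$ is nonincreasing in $k$, and is nonnegative for $k\le\kappa_n(x,\xi)$. Thus Lemma \ref{lem:small} controls the total contribution of the tiles of rank $-1$.

Fix $j\ge0$ and write $\Lambda:=\Lambda_j$. Run through the tiles of rank $j$ in order of decreasing $\ell(I)$. If the current tile does not yet belong to a tree, make it the \emph{top} $J_\cT\times\omega_\cT$ of a new \emph{tree} $\cT$. Let $\zeta_\cT$ be the center of $\omega_\cT$. The tree consists of all tiles $I\times\omega$ of rank $j$ with
\[ I\subseteq J_\cT,\qquad\dist(\zeta_\cT,\omega)\le3\Lambda/\ell(I). \]
Let $\cS_\cT$ be the family of the cubes $I$ that occur in $\cT$.

\begin{lemma}\label{lem:trees}
The trees partition the tiles of rank $j$. Moreover:
\begin{enumerate}[i)]
\item $\sum_\cT\one_{J_\cT}\le N$;
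\item if $\cT\ne\cT'$, $I\in\cS_\cT$ and $I\subseteq J_{\cT'}$, then $|\zeta_\cT-\zeta_{\cT'}|>D\Lambda/(2\ell(I))$;
\item if $I_0\in\cS_\cT$ and $I_0\subsetneq I\subsetneq J_\cT$, then every tile $I\times\omega$ with $\dist(\zeta_\cT,\omega)\le\Lambda/(4\ell(I))$ belongs to $\cT$. In particular, $\cS_\cT$ is a region.
\end{enumerate}
\end{lemma}

\begin{proof}
The top of $\cT$ has at least $2^j$ $j$-witnesses, which we call the witnesses of $\cT$. They satisfy $|\eta-\zeta_\cT|\le\frac32\Lambda/\ell(J_\cT)$.

Two trees whose cubes $J_\cT$, $J_{\cT'}$ meet have no common witness. Indeed, if $\cT$ was formed first, a common witness would put the top of $\cT'$ in $\cT$. Together with Lemma \ref{lem:select} i), this proves i).

Suppose ii) fails, and let $I\times\omega\in\cT$. Every witness of $\cT$ or of $\cT'$ then satisfies $I\subseteq J$ and
\[ \dist(\eta,\omega)\le\big(\tfrac32\Lambda+\tfrac12D\Lambda+3\Lambda\big)/\ell(I)\le\Lambda_{j+1}/\ell(I). \]
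There are at least $2^{j+1}$ of them, so $I\times\omega$ has rank greater than $j$, a contradiction. It follows from ii) that no tile belongs to two trees.

In iii) we have $\ell(J_\cT)\ge2\ell(I)$. Hence the witnesses of $\cT$ are $j$-witnesses of $I\times\omega$, whose rank is therefore at least $j$. Take $I_0\times\omega_0\in\cT$. If $j'>j$, every $j'$-witness of $I\times\omega$ satisfies
\[ \dist(\eta,\omega_0)\le\frac{\Lambda_{j'}+\Lambda}{\ell(I)}+\frac{3\Lambda}{\ell(I_0)}\le\frac{\Lambda_{j'}}{\ell(I_0)}, \]
and so is a $j'$-witness of $I_0\times\omega_0$. There are fewer than $2^{j'}$ of those. Thus $I\times\omega$ has rank exactly $j$.
\end{proof}

\subsection{The energy estimate}

With $j$ still fixed, define the integer $L$ by $2^L=\Lambda D^{1/2}$; note that $L\lesssim n^2$. To each tree we attach the function
\[ G_\cT:=\E_{\cS_\cT,L}f_{\zeta_\cT}. \]

\begin{proposition}\label{prop:energy}
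$\sum_\cT\|G_\cT\|_2^2\lesssim n^2\|f\|_2^2+4^{-n}|Q|$.
\end{proposition}

\begin{proof}
Index by $\alpha$ the pairs $(\cT,W)$ with $W\in\cP(\cS_\cT)$. Write $W_\alpha:=W$, $\zeta_\alpha:=\zeta_\cT$ and $g_\alpha:=e^{i\zeta_\alpha\cdot y}\one_WG_\cT$. Then $\langle f,g_\alpha\rangle=\|g_\alpha\|_2^2\le|W_\alpha|$.

If $W_\alpha\subseteq W_\beta$, we integrate over the dyadic cubes of side $2^{-L}\ell(W_\alpha)$ and get
\begin{equation}\label{eq:inner}
|\langle g_\alpha,g_\beta\rangle|\lesssim w_\alpha(\zeta_\beta)\int|g_\alpha||g_\beta|,\qquad w_\alpha(\xi):=\min\Big(1,\frac{2^L}{\ell(W_\alpha)|\zeta_\alpha-\xi|}\Big).
\end{equation}

We claim that for every dyadic $W_0$ and every $\xi$,
\begin{equation}\label{eq:pack}
\sum_{\alpha:\,W_\alpha\subseteq W_0}w_\alpha(\xi)|W_\alpha|\lesssim|W_0|.
\end{equation}
Let $I_\alpha\in\cS_\cT$ be given by (W1); then $I_\alpha\subset7W_0$. Given a subfamily of the indices in \eqref{eq:pack}, let $O_\cT$ be the union of its cubes $I_\alpha$ that come from $\cT$. The cubes $W_\alpha$ of one tree are disjoint, so the subfamily satisfies $\sum|W_\alpha|\le3^d\sum_\cT|O_\cT|$.

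For the indices with $w_\alpha(\xi)\le1/N$ we use $O_\cT\subseteq J_\cT\cap7W_0$ and Lemma \ref{lem:trees} i). For those with $w_\alpha(\xi)>1/N$ the sets $O_\cT$ are disjoint. Indeed, if $I_\alpha\subseteq I_\beta$ came from different trees, we would have
\[ |\zeta_\alpha-\zeta_\beta|<4N2^L/\ell(I_\alpha)\le D\Lambda/(2\ell(I_\alpha)), \]
contrary to Lemma \ref{lem:trees} ii). This proves \eqref{eq:pack}.

Fix $\beta$ and let $h_\beta:=\sum_{W_\alpha\subseteq W_\beta}w_\alpha(\zeta_\beta)\one_{W_\alpha}$. Let $R\subset W_\beta$ be dyadic of side $2^{-L}\ell(W_\beta)$. Applying \eqref{eq:pack} to $R$ and to its $L$ ancestors in $W_\beta$ gives $\fint_Rh_\beta\lesssim L$. As $|g_\beta|$ is constant on $R$, we obtain $\int|g_\beta|^2h_\beta\lesssim L\|g_\beta\|_2^2$.

Now let $\mathcal I_\lambda$ be the set of indices with $\lambda|W_\alpha|<\|g_\alpha\|_2^2\le2\lambda|W_\alpha|$. For $\beta\in\mathcal I_\lambda$, the bounds \eqref{eq:inner}, \eqref{eq:pack} and Cauchy--Schwarz give
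\[ \sum_{\alpha\in\mathcal I_\lambda,\ W_\alpha\subseteq W_\beta}|\langle g_\alpha,g_\beta\rangle|\lesssim(\lambda|W_\beta|)^{1/2}\Big(\int|g_\beta|^2h_\beta\Big)^{1/2}\lesssim L^{1/2}\|g_\beta\|_2^2. \]
Hence $X:=\sum_{\mathcal I_\lambda}\|g_\alpha\|_2^2=\langle f,\sum_{\mathcal I_\lambda}g_\alpha\rangle$ satisfies $X\lesssim\|f\|_2(L^{1/2}X)^{1/2}$. Thus $X\lesssim n\|f\|_2^2$.

Since $\sum_\alpha|W_\alpha|\le3^dN|Q|$, the indices with $\|g_\alpha\|_2^2\le4^{-n}N^{-1}|W_\alpha|$ contribute $O(4^{-n}|Q|)$. The others are covered by $O(n)$ classes $\mathcal I_\lambda$.
\end{proof}

\subsection{General estimate}\label{sec:general}

For a tree $\cT$ and $x\in J_\cT$ let
\[ U_\cT(x,\xi):=\sum_{k:\,P_k(x,\xi)\in\cT}T_k^\xi f(x). \]
The sharp frequency cutoffs create a jump at every scale, and the variation of these jumps need not be controlled. We therefore estimate the variation only after discarding a uniformly small error.

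\begin{lemma}\label{lem:tree}
For each tree $\cT$ of rank $j$ there are functions $u_\cT(x,\xi)$ and $H_\cT(x)$, with $\|H_\cT\|_{L^2(J_\cT)}\lesssim n^5\|G_\cT\|_2$, such that for $x\in J_\cT$
\begin{align*}
\sup_\xi|U_\cT(x,\xi)-u_\cT(x,\xi)|&\lesssim2^{-n}\big(n^2+\Phi_{\cS_\cT}(x)\big),\\
\|u_\cT(x,\cdot)\|_{V^\rho}&\lesssim\big(1+\Gamma_{J_\cT}(x)\big)H_\cT(x).
\end{align*}
Moreover $U_\cT(x,\cdot)$ and $u_\cT(x,\cdot)$ vanish outside a ball, and for fixed $x$ the balls of different trees of rank $j$ are disjoint.
\end{lemma}

\begin{proof}
Drop the index $\cT$ and fix $x\in J$. Let $b:=k(J)$, and let $c$ be the least $k$ with $I_k(x)\in\cS$. Write $\xi=\zeta+\theta$ and $\Omega_k:=\{\theta:P_k(x,\zeta+\theta)\in\cT\}$. This is a union of cubes of a grid of side $2^{-k}$, contained in $\{|\theta|\le4\Lambda2^{-k}\}$. For $c<k<b$ it contains $\{|\theta|\le\Lambda2^{-k}/4\}$, by Lemma \ref{lem:trees} iii).

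Recall that $(\Lambda2^{-L})^\delta=D^{-\delta/2}\le2^{-n}$. By Lemma \ref{lem:region},
\begin{equation}\label{eq:UG}
e^{-i\zeta\cdot x}U(x,\xi)=\sum_{k=c}^b\one_{\Omega_k}(\theta)\,T_k^\theta G(x)+O(2^{-n}\Phi_\cS(x)).
\end{equation}
Put $G_k:=\E_kG(x)$ and
\[ \sigma_k:=\langle\E_{k-L}G-G_k\rangle_{2,3I_k(x)},\qquad\sigma:=\Big(\sum_k\sigma_k^2\Big)^{1/2}. \]
Then $|G_k-G_{k-1}|\lesssim\sigma_k$. As a function of $x$,
\begin{equation}\label{eq:square}
\|\sigma\|_2^2\lesssim\sum_k\|\E_{k-L}G-\E_kG\|_2^2+\sum_{I\sim I'}|I|\Big|\fint_IG-\fint_{I'}G\Big|^2\lesssim L\|G\|_2^2,
\end{equation}
where $I\sim I'$ denotes adjacent dyadic cubes of equal size. To bound the second sum, expand $G$ in martingale differences $\Delta_lG:=\E_{l-1}G-\E_lG$. At scale $k$ only those with $l>k$ matter, and each contributes $O(2^{k-l}\|\Delta_lG\|_2^2)$. Young's convolution inequality then gives $O(\|G\|_2^2)$.

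In the terms $k=c$ and $k=b$ of \eqref{eq:UG} we replace $G$ by $\E_{k-L}G$. The error is $O(2^{-n})$ by \eqref{eq:smooth}. By Lemma \ref{lem:single}, the resulting terms have $V^\rho$ norm $\lesssim|G_k|+\sigma_k$.

Suppose there are further terms $c<k<b$. Let $\kappa=\kappa(\theta)$ be the largest such $k$ with $|\theta|\le D^{-1}2^{-k}$, or $c$ if there is none. By \eqref{eq:basic}, the terms $c<k\le\kappa$ add up to $T_{c,\kappa}G(x)+O(D^{-1})$.

The remaining terms are those with $\theta\in\Omega'_k:=\Omega_k\cap\{|\theta|>D^{-1}2^{-k}\}$. They satisfy $\kappa<k\le\kappa+3L$, because $4\Lambda D\le2^{2L+2}$. For these we write, using \eqref{eq:smooth},
\[ T_k^\theta G=T_k^\theta(\E_{k-L}G-G_k)+(G_k-G_\kappa)T_k^\theta1+G_\kappa T_k^\theta1+O(2^{-n}). \]
Let $v_k(\theta)$ be the sum of the first two terms on the right, multiplied by $\one_{\Omega'_k}$. If $\kappa<k<b$ and $\theta\notin\Omega'_k$, then $2^k|\theta|>\Lambda/4$. So \eqref{eq:basic} gives
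\[ \sum_{c<k<b}\one_{\Omega'_k}T_k^\theta1=T^\theta_{c,b-1}1-T_{c,\kappa}1+O(2^{-n}). \]
Altogether, up to an error $O(L2^{-n})$, the terms $c<k<b$ of \eqref{eq:UG} add up to
\begin{equation}\label{eq:three}
T_{c,\kappa}G(x)+G_\kappa\big(T^\theta_{c,b-1}1(x)-T_{c,\kappa}1(x)\big)+\sum_{c<k<b}v_k(\theta).
\end{equation}

We estimate the $V^\rho$ norms of the three terms in $\theta$. By (V4), the first is $\lesssim\Vtr^\rho G(x)$. By (V1), (V4) and Lemma \ref{lem:average}, the second is $\lesssim\|G_k\|_{V^\rho_k}\Gamma_J(x)$; here we use $a<c\le\kappa<b$.

In $v_k$ we may truncate $\kappa$ to the range $[k-3L,k]$. Lemma \ref{lem:single}, (V1) and (V4) then give $\|v_k\|_{V^\rho}\lesssim\sum_{k-3L<l\le k}\sigma_l$. By (V2), the last term of \eqref{eq:three} has norm $\lesssim L^2\sigma$. We may therefore take
\[ H:=\Vtr^\rho G+\|\E_kG\|_{V^\rho_k}+L^2\sigma. \]
Hypothesis (i), L\'epingle's inequality \cite{Lepingle} and \eqref{eq:square} give $\|H\|_2\lesssim L^{5/2}\|G\|_2\lesssim n^5\|G\|_2$.

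Let $u$ be the sum of \eqref{eq:three} and the two end terms, multiplied by $e^{i\zeta\cdot x}$ and by the indicator of the ball $\{|\theta|\le4\Lambda2^{-c}\}$. Since $U$ vanishes outside this ball, the error does not increase. Finally, let $\cT'$ be another tree with $x\in J_{\cT'}$, and assume by symmetry that $c\le c'$. Lemma \ref{lem:trees} ii) with $I=I_c(x)$ gives $|\zeta_\cT-\zeta_{\cT'}|>8\Lambda2^{-c}$, so the two balls are disjoint.
\end{proof}

\begin{proposition}\label{prop:general}
Let $|f|\le\one_{3Q}$ and $n\ge1$. There are a set $E^{(n)}$ and a measurable function $H_n$ with
\[ |E^{(n)}|\lesssim2^{-n}|Q|,\qquad\|H_n\|_{L^2(Q)}\lesssim n^8\big(\|f\|_2+2^{-n}|Q|^{1/2}\big), \]
such that for each $x\in Q\setminus E^{(n)}$ there is a function $u_n$ with
\[ \sup_\xi|T^\xi_{a,k(Q)}f(x)-u_n(\xi)|\lesssim2^{-n/2},\qquad\|u_n\|_{V^\rho}\le H_n(x). \]
\end{proposition}

\begin{proof}
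Let $E^{(n)}$ be the union of the set from Lemma \ref{lem:small} and of the sets
\[ \{x\in J_\cT:\Phi_{\cS_\cT}(x)+\Gamma_{J_\cT}(x)>C_1n\}, \]
for all trees of all ranks $0\le j\le Bn$. The cubes $J_\cT$ have total measure $\lesssim nN|Q|$. By Lemmas \ref{lem:Gamma} and \ref{lem:region}, $|E^{(n)}|\lesssim2^{-n}|Q|$ if $C_1$ is large enough.

For $x\notin E^{(n)}$ let $u_n$ be the sum of $u_\cT(x,\cdot)$ over all trees with $x\in J_\cT$. The tiles of rank $-1$ cause an error $O(2^{-n/2})$. Each other rank causes an error $O(n^22^{-n})$, since its balls are disjoint. By (V2),
\[ \|u_n\|_{V^\rho}\lesssim n\sum_{j=0}^{Bn}\Big(\sum_{\cT\text{ of rank }j}\one_{J_\cT}(x)H_\cT(x)^2\Big)^{1/2}. \]
We take a constant multiple of the right hand side as $H_n$, and apply Lemma \ref{lem:tree} and Proposition \ref{prop:energy}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

Fix $r>2$, $r'<p_0<2$ and $a$. For $f\in L^{p_0}_{\mathrm{loc}}$ and dyadic $Q$ put
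\[ V_Q(x):=\one_Q(x)\big\|T^\xi_{a,k(Q)}f(x)\big\|_{V^r_\xi}, \]
with $V_Q:=0$ if $k(Q)\le a$. We first interpolate between Proposition \ref{prop:general} and Theorem \ref{thm:max}.

\begin{proposition}\label{prop:weak}
For each $\varepsilon>0$ there is $C_\varepsilon$, independent of $a$, $Q$ and $f$, such that $|\{V_Q>C_\varepsilon\langle f\rangle_{p_0,3Q}\}|\le\varepsilon|Q|$.
\end{proposition}

\begin{proof}
Choose $s>1$ close to $1$ and $\rho\in(2,r)$ close to $2$ so that, with $\vartheta:=\rho/r$,
\[ \gamma:=\frac{1-\vartheta}{s}+\frac\vartheta2>\frac1{p_0}. \]
This is possible because $\gamma\to1/r'$ as $s\to1$ and $\rho\to2$.

Suppose first that $|f|\le\one_Y$, where $Y\subseteq3Q$, $|Y|\lesssim\mu|Q|$ and $0<\mu\le1$. Let $t\ge2$, and let $n_0$ be the least integer with $2^{-n_0/2}\le\mu/t$. Remove from $Q$ the set $\{\mathscr Cf>t\mu^{1/s}\}$ and, for all $n\ge n_0$, the sets $E^{(n)}$ and $\{H_n>tn^9\mu^{1/2}\}$. By Theorem \ref{thm:max} and Proposition \ref{prop:general}, the removed set has measure $\lesssim|Q|/t$.

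At a remaining point $x$ we have
\[ T^\xi_{a,k(Q)}f(x)=u_{n_0}(\xi)+\sum_{n\ge n_0}(u_{n+1}-u_n)(\xi), \]
with $\|u_{n_0}\|_\infty\lesssim t\mu^{1/s}$ and $\|u_{n+1}-u_n\|_\infty\lesssim2^{-n/2}$. By (V3),
\begin{equation}\label{eq:restricted}
\begin{aligned}
V_Q(x)&\lesssim(t\mu^{1/s})^{1-\vartheta}(tn_0^9\mu^{1/2})^\vartheta+\sum_{n\ge n_0}2^{-n(1-\vartheta)/2}(tn^9\mu^{1/2})^\vartheta\\
&\lesssim t\log^9(t/\mu)\,\mu^\gamma.
\end{aligned}
\end{equation}

In general we may assume that $f$ is supported in $3Q$ and that $\langle f\rangle_{p_0,3Q}=1$. Split $f=\sum_{m\ge0}2^mf^{(m)}$ according to the size of $|f|$, so that $|f^{(m)}|\le1$ and $f^{(m)}$ vanishes outside a set of measure $\lesssim2^{-mp_0}|Q|$. Apply \eqref{eq:restricted} to $f^{(m)}$ with $\mu=2^{-mp_0}$ and $t=t_0(m+1)^2$. The removed sets have total measure $\lesssim|Q|/t_0$. The bounds, multiplied by $2^m$, are summable because $p_0\gamma>1$. It remains to take $t_0$ large.
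\end{proof}

A family $\mathcal G$ of cubes is \emph{sparse} if its members $I$ contain pairwise disjoint subsets of measure at least $|I|/2$.

\begin{proposition}\label{prop:sparse}
For $f\in L^{p_0}_{\mathrm{loc}}$ and $a<b$ there is a sparse family $\mathcal G$ of dyadic cubes such that, almost everywhere,
\[ \|T^\xi_{a,b}f\|_{V^r_\xi}\lesssim\sum_{I\in\mathcal G}\langle f\rangle_{p_0,3I}\one_I. \]
\end{proposition}

\begin{proof}
It suffices to find, for each dyadic $Q$ with $k(Q)>a$, disjoint dyadic $J\subsetneq Q$ with $\sum|J|\le|Q|/2$ and
\begin{equation}\label{eq:iterate}
V_Q\le C\langle f\rangle_{p_0,3Q}\one_Q+\sum_JV_J\quad\text{a.e.}
\end{equation}
Indeed, we then iterate, starting from the cubes with $k(Q)=b$.

Normalize $\langle f\rangle_{p_0,3Q}=1$. Let $E\subset Q$ be the set where either $V_Q$ or the Hardy--Littlewood maximal function of $|f|^{p_0}\one_{3Q}$ exceeds a large constant. By Proposition \ref{prop:weak} we can arrange that $|E|\le2^{-d-3}|Q|$. Let $J$ range over the maximal dyadic subcubes of $Q$ with $|E\cap J|>2^{-d-2}|J|$. They cover $E$ up to a null set, so \eqref{eq:iterate} holds outside their union. Also $\sum|J|\le|Q|/2$ and $|E\cap J|\le|J|/4$.

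Fix such a $J$. Since $J\not\subset E$, we have $\langle f\rangle_{p_0,3I}\lesssim1$ for all dyadic $I$ with $J\subseteq I\subseteq Q$. For $x\in J$ put
\[ h_x(\xi):=T^\xi_{\max(a,k(J)),k(Q)}f(x). \]
We must show that $\|h_x\|_{V^r}\lesssim1$. Proposition \ref{prop:weak}, applied to $J$, provides $x'\in J\setminus E$ with $V_J(x')\lesssim1$. Hence $\|h_{x'}\|_{V^r}\lesssim1$. Now
\[ h_x(\xi)-e^{i\xi\cdot(x-x')}h_{x'}(\xi)=\sum_k\int\big(K_k(x,y)-K_k(x',y)\big)e^{i\xi\cdot(x-y)}f(y)\ud y, \]
where all scales satisfy $k>k(J)$. As $p_0'<r$, Lemma \ref{lem:single} bounds the $V^r$ norm of the right hand side by $\sum_k(2^{-k}\ell(J))^\delta\lesssim1$.

It remains to treat $e^{i\xi\cdot(x-x')}h_{x'}$. Cut a line $\Sigma$ into segments of length $1/\ell(J)$. On each segment the exponential has total variation $O(1)$. The supremum of $|h_{x'}|$ on a segment is at most its oscillation plus its $L^{p_0'}$ average there. Thus (V2) bounds the $V^r$ norm of the product along $\Sigma$ by a constant times
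\[ \|h_{x'}\|_{V^r}+\ell(J)^{1/p_0'}\|h_{x'}\|_{L^{p_0'}(\Sigma)}\lesssim1+\sum_{k>k(J)}(2^{-k}\ell(J))^{1/p_0'}\lesssim1. \]
Here we used the second bound of Lemma \ref{lem:single}.
\end{proof}

We can now prove (iii). Given $p>r'$ and $w\in A_{p/r'}$, the openness of the Muckenhoupt classes provides $p_0$ with $r'<p_0<\min(2,p)$ and $w\in A_{p/p_0}$. For such weights, the sparse operators in Proposition \ref{prop:sparse} are uniformly bounded on $L^p(w)$; see \cite{Lerner}. By the reduction after Lemma \ref{lem:average}, Theorem \ref{mainthm} follows. \qed

\section{Application to Lipschitz graphs}\label{sec:appl}

\subsection{Proof of Corollary \ref{cor}}

For every $\rho>2$, the $L^2$ boundedness of $\Vtr^\rho$ is known in both cases. In case (a) it is proved in \cite{CJRW} for sharp truncations, of which ours are averages. In case (b) it is \cite[Theorem 1.1]{MasTolsa}, which treats odd $C^2$ Calder\'on--Zygmund kernels on Lipschitz graphs, smoothly truncated in $|x-y|$ as here. So only \eqref{eq:test} needs proof.

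In case (a), let $\mathfrak m(\xi):=\mathrm{p.v.}\int\Omega(z)e^{i\xi\cdot z}\ud z$. This function is smooth away from $0$ and homogeneous of degree $0$, hence $\|\mathfrak m\|_{V^1}<\infty$. As in Lemma \ref{lem:average}, $T^\xi_{a,b}1$ is a difference of two averages of translates of $\mathfrak m$. Therefore
\begin{equation}\label{eq:hom}
\|T^\xi_{a,b}1\|_{V^1_\xi}\lesssim\|\Omega\|_{C^{N_0}(S^{d-1})}
\end{equation}
for some $N_0=N_0(d)$.

In case (b) we compare with affine graphs, in the manner of Dorronsoro's theorem \cite{Dorronsoro}. Fix $Q$ and let $b:=k(Q)$. Subtracting a constant from $A$ and cutting it off outside $3Q$, we may assume $\|\nabla A\|_2^2\lesssim|Q|$. Let $v_k:=\nabla A*\varphi_k/\int\varphi_k$ and
\[ \beta_k(x)^2:=2^{-k(d+2)}\int_{|z|\le2^k}|A(x)-A(x-z)-v_k(x)z|^2\ud z+|v_k(x)-v_{k-1}(x)|^2. \]
For $|z|\le2^k$, the expression inside the integral is obtained from $A$ by a Fourier multiplier of size $O(\min(2^k|\eta|,1)^2)$. Plancherel's theorem thus gives $\int\sum_k\beta_k^2\lesssim|Q|$.

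Fix $x\in Q$ and set
\[ m_k(v,\xi):=\int\cK(z,vz)(\varphi_k-\varphi_{k-1})(z)e^{i\xi\cdot z}\ud z. \]
By oddness, $m_k(v,0)=0$. Since $T^\xi_{a,b}1(x)$ is continuous in $\xi$, we may ignore the point $\xi=0$. Let $\kappa=\kappa(\xi)$ be the largest integer with $2^\kappa|\xi|\le1$. Then
\begin{equation}\label{eq:graph}
T^\xi_{a,b}1=\sum_{a<k\le\min(b,\kappa)}T_k1+\sum_{a<k\le b}m_k(v_\kappa,\xi)+\sum_{a<k\le b}\sum_lR_{k,l}(\xi),
\end{equation}
where
\[ R_{k,l}(\xi):=\one_{\{\kappa(\xi)=l\}}\big(T_k^\xi1-m_k(v_l,\xi)-\one_{\{k\le l\}}T_k1\big). \]
We show that the $V^\rho$ norm of each of the three terms has bounded mean on $Q$.

By (V4), the first term has norm $\lesssim\Vtr^\rho\one_{3Q}(x)$, which suffices.

For the second, cut off $\cK(z,vz)$ smoothly to a bounded set of matrices $v$ containing all values of the $v_k$, and expand it in a Fourier series $\sum_\nu e^{ic\nu\cdot v}\Omega_\nu(z)$. The $\Omega_\nu$ are odd and homogeneous, with rapidly decaying $C^{N_0}$ norms. By \eqref{eq:hom}, (V1) and (V4), the second term has norm $\lesssim1+\|v_k(x)\|_{V^\rho_k}$. The variational inequality for smooth averages \cite{JSW} bounds the $L^2$ norm of $\|v_k\|_{V^\rho_k}$ by $\|\nabla A\|_2\lesssim|Q|^{1/2}$.

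For the third, Lemma \ref{lem:single} gives
\[ \|T_k^\xi1-m_k(v_l,\xi)\|_{V^2_\xi}\lesssim\beta_k+|v_k-v_l|, \]
and the value of this difference at $\xi=0$ is $T_k1$. With $h:=k-l$, we get $\|R_{k,l}\|_{V^2}\lesssim\sum_{|k'-k|\le|h|}\beta_{k'}$. On the other hand, \eqref{eq:basic} holds with $\delta=1$ for both $T_k^\xi1$ and $m_k$, so $\|R_{k,l}\|_\infty\lesssim2^{-|h|}$.

For fixed $h$ the functions $R_{k,k-h}$ have disjoint supports. By (V2) and (V3), the last term of \eqref{eq:graph} has norm
\[ \lesssim\sum_h2^{-|h|(1-2/\rho)}(1+|h|)\Big(\sum_k\beta_k(x)^2\Big)^{1/\rho}. \]
Its mean over $Q$ is $O(1)$. This proves \eqref{eq:test}. \qed

\subsection{Rough multipliers on Lipschitz curves}

Let $A:\R\to\R^{d'}$ be Lipschitz and $F\in C^\infty(\R^{d'})$. For $\mu\in C_c^\infty(\R)$ put $\check\mu(z):=\frac1{2\pi}\int\mu(\xi)e^{iz\xi}\ud\xi$ and
\[ \Pi_\mu f(x):=\int\check\mu(x-y)\,F\Big(\frac{A(x)-A(y)}{x-y}\Big)f(y)\ud y. \]
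When $F=1$ this is a Fourier multiplier, and symbols of bounded $q$-variation were treated by Coifman, Rubio de Francia and Semmes \cite{CRS}. As $\mu$ approaches the sign function, one obtains the operators of Coifman, McIntosh and Meyer \cite{CMM}. Corollary \ref{cor} lets both sources of roughness be present at once.

\begin{theorem}\label{thm:mult}
Let $1\le q<2$. Then $\|\Pi_\mu f\|_p\lesssim\|\mu\|_{V^q}\|f\|_p$ for all $1<p<\infty$. If $p>q$ and $w\in A_{p/q}$, the maximal operator $\sup_{\|\mu\|_{V^q}\le1}|\Pi_\mu f|$ is bounded on $L^p(w)$.
\end{theorem}

\begin{proof}
We may assume that $F$ has compact support. Then $\cK(z,u):=z^{-1}F(u/z)$ is as in Corollary \ref{cor} (b). Since $\int e^{iz\xi}\mu'(\xi)\ud\xi=-2\pi iz\check\mu(z)$,
\[ -2\pi i\,\Pi_\mu f(x)=\lim_{a\to-\infty,\ b\to\infty}\int T^\xi_{a,b}f(x)\,\mu'(\xi)\ud\xi. \]
Choose $r>2$ with $r'>q$ so close to $q$ that $p>r'$ and $w\in A_{p/r'}$. Then $1/r+1/q>1$, and Young's inequality for Stieltjes integrals \cite{Young} gives
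\[ |\Pi_\mu f(x)|\lesssim\|\mu\|_{V^q}\,\V^rf(x). \]
This proves the second assertion, and the first for $p\ge2$. The transpose of $\Pi_\mu$ is $\Pi_{\mu(-\cdot)}$, so the case $p<2$ follows by duality.
\end{proof}

\begin{remark}
Taking $F(u)=u$ and $\mu=m'$ with $m\in C_c^\infty(\R)$, we obtain
\[ \big\|[m(-i\partial),A]f\big\|_p\lesssim\|m'\|_{V^q}\|A'\|_\infty\|f\|_p,\qquad1<p<\infty,\quad q<2. \]
Calder\'on's commutator theorem \cite{Calderon} is the limiting case $m(\xi)=|\xi|$. Frank \cite{Frank} has shown that $\|m'\|_{V^q}$ cannot be replaced here by $\|m'\|_\infty$, even for $p=2$.
\end{remark}

\end{document}
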